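\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}[defi]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Optimal Bahadur Representation for $U$-Quantiles]{The Optimal Rate in the Bahadur Representation for $U$-Quantiles of Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the almost sure order of the remainder in the Bahadur representation of $U$-quantiles and sample quantiles under polynomial dependence. The data are functionals of a strongly mixing process, with mixing coefficients and approximation constants of order $l^{-b}$. For every $b>1$ the remainder is $O((\log\log n/n)^{3/4-1/(4b)})$. A Markov chain attains this order, and for $b=1$ the representation fails. The central limit theorem and the law of the iterated logarithm follow in the whole range $b>1$.
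\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sample Quantiles}

Several robust estimators are quantiles of the values that a symmetric function takes on the pairs of observations. The best known of these $U$-quantiles is the Hodges-Lehmann estimator, the median of the pairwise averages. Wendler \cite{wen1} proved a Bahadur representation for $U$-quantiles of dependent data. We find the best possible rate in this representation and the exact range of polynomial dependence in which it is valid.

Definitions and earlier work are collected in this section. Section 2 states the results, Section 3 develops the inequalities behind them, and Section 4 proves the theorems. In every section sample quantiles come first, because they govern the linear part of a $U$-statistic.

Let $(X_i)_{i\in\Z}$ be a stationary real sequence, and let $g:\R\times\R\to[0,\infty)$ be bounded, measurable and nondecreasing in the second argument. Put
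\[
F(t)=Eg(X_0,t),\qquad F_n(t)=\frac1n\sum_{i=1}^ng(X_i,t),\qquad F_n^{-1}(p)=\inf\{t:F_n(t)\ge p\}.
\]
For $g(x,t)=\ind_{\{x\le t\}}$ this is the usual sample quantile. If $F(t_p)=p$ and $F'(t_p)=f(t_p)>0$, the remainder $R_n$ of Bahadur \cite{baha} is defined by
\begin{equation}\label{defR}
F_n^{-1}(p)=t_p+\frac{p-F_n(t_p)}{f(t_p)}+R_n.
\end{equation}
Throughout we write
\[
\delta_n=\Big(\frac{\log\log n}{n}\Big)^{1/2}.
\]
For sample quantiles of independent data, the exact order of $R_n$ is $\delta_n^{3/2}$ (Kiefer \cite{kief}).

\begin{defi}
Let $(Z_i)_{i\in\Z}$ be stationary and $\F_j^k=\sigma(Z_i:j\le i\le k)$. Its coefficients of strong mixing and of absolute regularity are
\begin{align*}
\alpha(l)&=\sup\{|P[B\cap B']-P[B]P[B']|:B\in\F_{-\infty}^0,\ B'\in\F_l^\infty\},\\
\beta(l)&=E\sup\{|P[B|\F_{-\infty}^0]-P[B]|:B\in\F_l^\infty\}.
\end{align*}
\end{defi}

Sample quantiles of data with $\alpha(l)=O(l^{-b})$ were studied by Yoshihara \cite{yosh}, Sun \cite{sun}, and Zhang, Yang and Hu \cite{zhan}; see also \cite{yahw,yayu}. For $b\ge3$, Wendler \cite{wen1} obtained
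\begin{equation}\label{old1}
R_n=o\big(n^{-\frac34+\frac1{4b}}(\log n)^{\frac34}(\log\log n)^{\frac12}\big)\quad\text{a.s.}
\end{equation}
The empirical process itself is known to behave well for all $b>1$. Rio \cite[Chapter 7]{rio2} proved its weak convergence, and Dedecker, Merlev\`ede and Rio \cite{dede} proved a strong approximation under a weak form of absolute regularity. We are not aware of an earlier determination of the order of $R_n$ under polynomial mixing.

Many linear processes and dynamical systems are not mixing, but are functionals of a mixing process; see Borovkova, Burton and Dehling \cite{boro}. One condition will cover both situations. Let $d(x,y)=\min\{1,|x-y|\}$.

\begin{defi}
The sequence $(X_i)$ satisfies condition $(D_b)$ if there are a process $(Z_i)$, jointly stationary with $(X_i)$, and real measurable functions $\chi_l$, $l\ge0$, such that
\[
X_i^{(l)}=\chi_l(Z_{i-l},\dots,Z_{i+l}),\qquad a_l=Ed\big(X_0,X_0^{(l)}\big)
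\]
and the mixing coefficients of $(Z_i)$ satisfy, for some constant $A$,
\[
\alpha(l)+a_l\le Al^{-b}\qquad(l\ge1).
\]
\end{defi}

Strongly mixing data correspond to $X_i^{(l)}=X_i=Z_i$. The $1$-approximating functionals of \cite{boro,wen1} correspond to $X_0^{(l)}=E[X_0|\F_{-l}^l]$, and their approximation constants $E|X_0-X_0^{(l)}|$ dominate our $a_l$. As in Vogel and Wendler \cite{voge}, the definition requires no moments. For $1$-approximating functionals with $\beta(l)=O(l^{-b})$, $b>3$, and approximation constants $O(l^{-b-3})$, the bound in \cite{wen1} is
\begin{equation}\label{old2}
R_n=o\big(n^{-\frac34+\frac1{2b+2}}(\log n)^{\frac34}(\log\log n)^{\frac12}\big)\quad\text{a.s.}
\end{equation}
We use the same continuity assumption as \cite{wen1}. It goes back to Denker and Keller \cite{denk}.

\begin{defi}
The function $g$ satisfies the uniform variation condition near $t_p$ if, for some $L$, all $\eps>0$ and all $t$ in a neighbourhood of $t_p$,
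\[
E\sup\{|g(x,t)-g(x',t)|:|x-X_0|\le\eps,\ |x'-X_0|\le\eps\}\le L\eps.
\]
\end{defi}

\subsection{$U$-Quantiles}

From now on $X,Y$ are independent copies of $X_0$, independent of the data.

\begin{defi}
A kernel is a bounded measurable function $h:\R^3\to[0,\infty)$ that is symmetric in the first two arguments and nondecreasing in the third. We put
\[
U(t)=Eh(X,Y,t),\qquad U_n(t)=\frac2{n(n-1)}\sum_{1\le i<j\le n}h(X_i,X_j,t).
\]
The kernel satisfies the uniform variation condition near $t_p$ if, for some $L$, all $\eps>0$ and all $t$ in a neighbourhood of $t_p$, the expected oscillation of $h(\cdot,\cdot,t)$ on the closed Euclidean ball of radius $\eps$ around $(X,Y)$ is at most $L\eps$.
\end{defi}

\begin{exa}
The kernels $\ind_{\{(x+y)/2\le t\}}$ and $\ind_{\{|x-y|\le t\}}$ give the Hodges-Lehmann estimator and the scale estimator $Q_n$. In both cases the expected oscillation is at most $U(t+2\eps)-U(t-2\eps)$, so a bounded density of $X_0$ suffices.
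\end{exa}

If $U(t_p)=p$ and $U'(t_p)=u(t_p)>0$, we define $R_n'$ by
\begin{equation}\label{defRU}
U_n^{-1}(p)=t_p+\frac{p-U_n(t_p)}{u(t_p)}+R_n'.
\end{equation}
The independent case was settled by Arcones \cite{arco}. The main theorem of \cite{wen1} gives the bound (\ref{old1}) for $R_n'$ when the data are integrable and strongly mixing with $b\ge13/4$, and the bound (\ref{old2}) for the functionals described above. A version that is uniform in $p$ is proved in \cite{wen2} for $b\ge8$. Fischer, Fried and Wendler \cite{fisc} obtain $R_n'=o_P(n^{-1/2})$, also for kernels of higher order, for strongly mixing data with a moment of order $\rho\ge1$ and $b>2+1/\rho$. The functional central limit theorem of \cite{voge} assumes $\sum l\beta(l)<\infty$ and a condition that implies $a_l=O(l^{-6})$. The assumption $\sum l\beta(l)<\infty$ also appears in the recent limit theorems of Giraudo \cite{gira} for $U$-statistics with unbounded kernels.

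The link with sample quantiles is the decomposition of Hoeffding \cite{hoef}. For a bounded function $H$ on $\R^2$ let
\[
\widehat H(x,y)=H(x,y)-EH(x,Y)-EH(X,y)+EH(X,Y).
\]
With $h_t=h(\cdot,\cdot,t)$ and $g(x,t)=Eh(x,Y,t)$ we have $F=U$ and
\begin{equation}\label{hoeff}
U_n(t)-U(t)=2\big(F_n(t)-F(t)\big)+\frac{2Q_n(t)}{n(n-1)},\qquad Q_n(t)=\sum_{1\le i<j\le n}\widehat h_t(X_i,X_j).
\end{equation}
The degenerate part $Q_n(t)$ is usually bounded through its second moment. To reach all $b>1$, we instead smooth the kernel differently on each time scale and decouple in $L^1$.

\section{Main results}

\subsection{Sample Quantiles}

\begin{theo}\label{theo1}
Let $b>1$ and $\gamma=1-1/b$. Suppose that $f(t_p)>0$ and
\begin{equation}\label{smoothF}
F(t)=p+f(t_p)(t-t_p)+O\big(|t-t_p|^{1+\gamma/2}\big)\quad\text{as }t\to t_p.
\end{equation}
Suppose also that either
\begin{enumerate}
\item $(X_i)$ is itself strongly mixing with $\alpha(l)=O(l^{-b})$, or
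\item $(X_i)$ satisfies $(D_b)$, and $g$ satisfies the uniform variation condition near $t_p$.
\end{enumerate}
Then almost surely, for every $K>0$,
\begin{gather}
\sup_{|t-t_p|\le K\delta_n}|F_n(t)-F(t)-F_n(t_p)+F(t_p)|=O\big(\delta_n^{1+\gamma/2}\big),\label{oscF}\\
R_n=O\big(\delta_n^{1+\gamma/2}\big).\label{remF}
\end{gather}
\end{theo}

The rate here is $\delta_n^{1+\gamma/2}=(\log\log n/n)^{3/4-1/(4b)}$. Neither the rate nor the range of $b$ can be improved, even if one of the two terms in $(D_b)$ vanishes.

\begin{theo}\label{theo2}
For every $b\ge1$ there is a stationary Markov chain $(X_i)$, uniformly distributed on $[-1,1]$, with the following properties. It is absolutely regular with $\beta(l)=O(l^{-b})$, and it also satisfies $(D_b)$ with independent $Z_i$. If $b>1$, the remainder for its sample median satisfies
\[
\limsup_{n\to\infty}\Big(\frac n{\log\log n}\Big)^{\frac34-\frac1{4b}}|R_n|>0\quad\text{a.s.}
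\]
If $b=1$, then $\sqrt nR_n$ does not tend to zero in probability.
\end{theo}

\begin{rem}
For strongly mixing data, the power of $n$ in (\ref{old1}) is therefore the right one. Theorem \ref{theo1} extends it from $b\ge3$ to $b>1$, removes the factor $(\log n)^{3/4}$, and identifies the power of $\log\log n$. For functionals, it improves the power of $n$ in (\ref{old2}) and allows $a_l=O(l^{-b})$ in place of $O(l^{-b-3})$. Assumption (\ref{smoothF}) is weaker than the error term $o(|t-t_p|^{3/2})$ required in \cite{wen1}.

A gap in the proof of the rate $n^{-3/4}\log n$ in \cite{yosh} was pointed out in \cite{wen1}. Theorem \ref{theo2} shows that this rate cannot hold under polynomial strong mixing alone.
\end{rem}

\begin{cor}\label{cor1}
In the setting of Theorem \ref{theo1}, $\sigma^2=f(t_p)^{-2}\lim_nn\var F_n(t_p)$ exists, $\sqrt n(F_n^{-1}(p)-t_p)$ converges in distribution to $N(0,\sigma^2)$, and
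\[
\limsup_{n\to\infty}\pm\delta_n^{-1}\big(F_n^{-1}(p)-t_p\big)=\sqrt{2\sigma^2}\quad\text{a.s.}
\]
\end{cor}

\begin{proof}
By (\ref{remF}), $R_n=o(n^{-1/2})$ a.s. Apply Proposition \ref{limit} to the linear term in (\ref{defR}).
\end{proof}

\subsection{$U$-Quantiles}

The following theorem is our main result.

\begin{theo}\label{theo3}
Let $(X_i)$ satisfy $(D_b)$ with $b>1$, and let $\gamma=1-1/b$. Let the kernel $h$ satisfy the uniform variation condition near $t_p$. Suppose that $u(t_p)>0$ and
\begin{equation}\label{smoothU}
U(t)=p+u(t_p)(t-t_p)+O\big(|t-t_p|^{1+\gamma/2}\big)\quad\text{as }t\to t_p.
\end{equation}
Suppose also that either
\begin{enumerate}
\item $E|X_0|<\infty$, or
\item $(Z_i)$ is absolutely regular with $\beta(l)=O(l^{-b})$.
\end{enumerate}
Then almost surely, for every $K>0$,
\begin{gather}
\sup_{|t-t_p|\le K\delta_n}|U_n(t)-U(t)-U_n(t_p)+U(t_p)|=O\big(\delta_n^{1+\gamma/2}\big),\label{oscU}\\
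R_n'=O\big(\delta_n^{1+\gamma/2}\big).\label{remU}
\end{gather}
\end{theo}

\begin{rem}
Both cases of \cite[Theorem 2]{wen1} satisfy these assumptions. The kernel $\frac12(\ind_{\{x\le t\}}+\ind_{\{y\le t\}})$ has $U_n=F_n$, so by Theorem \ref{theo2} the rate (\ref{remU}) is attained and $b=1$ cannot be allowed.
\end{rem}

\begin{cor}\label{cor2}
In the setting of Theorem \ref{theo3}, let $g(x,t)=Eh(x,Y,t)$. Then $\sigma^2=4u(t_p)^{-2}\lim_nn\var F_n(t_p)$ exists, $\sqrt n(U_n^{-1}(p)-t_p)$ converges in distribution to $N(0,\sigma^2)$, and
\[
\limsup_{n\to\infty}\pm\delta_n^{-1}\big(U_n^{-1}(p)-t_p\big)=\sqrt{2\sigma^2}\quad\text{a.s.}
\]
\end{cor}

\begin{proof}
By (\ref{defRU}), (\ref{hoeff}), (\ref{remU}) and Proposition \ref{degen}, $U_n^{-1}(p)-t_p$ differs from $2(p-F_n(t_p))/u(t_p)$ by $o(n^{-1/2})$ a.s. Apply Proposition \ref{limit}.
\end{proof}

The alternative (1) or (2) cannot be deleted from Theorem \ref{theo3}, even under exponential mixing.

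\begin{theo}\label{theo4}
There are a stationary sequence $(X_i)$ with $\alpha(l)\le e^{-l}$ and a kernel satisfying the uniform variation condition, with $U(t)=t$ on $[0,1]$, such that for $p=1/2$ and every $c>0$ the sequence $n^cR_n'$ is unbounded in probability.
\end{theo}

Particular kernels or processes may have a smaller remainder. The same proof covers them.

\begin{theo}\label{theo5}
Let $1-1/b\le\gamma<2(b-1)/(b+1)$. Suppose that for all $n$ and all $s,t$ near $t_p$,
\begin{equation}\label{varcond}
\var\sum_{i=1}^n\big(g(X_i,t)-g(X_i,s)\big)\le Cn|t-s|^\gamma.
\end{equation}
Then Theorem \ref{theo1} holds with this value of $\gamma$. So does Theorem \ref{theo3}, if (\ref{varcond}) holds for $g(x,t)=Eh(x,Y,t)$.
\end{theo}

\begin{rem}
Let $(X_i)$ be strongly mixing with $\alpha(l)=O(l^{-b})$ and have a bounded density. Let $F$, respectively $U$, be twice differentiable at $t_p$ with positive first derivative.

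If $b>3$ and the pairs $(X_0,X_k)$, $k\ge1$, have uniformly bounded densities, then for sample quantiles the covariance at lag $k$ in (\ref{varcond}) is $O(\min\{|t-s|^2,k^{-b}\})$. Hence $\gamma=1$ is allowed, which gives Kiefer's rate $(\log\log n/n)^{3/4}$.

For the Hodges-Lehmann estimator, $g$ is Lipschitz in $t$ uniformly in $x$, so (\ref{varcond}) holds for all $\gamma\le2$. For integrable data and any $b>1$ we get $R_n'=O(n^{-b/(b+1)+\eta})$ a.s. for every $\eta>0$.
\end{rem}

\section{Preliminary results}

\subsection{Sample Quantiles}

We assume $(D_b)$ with $b>1$ and put $\theta=1-1/b$. In this subsection $C$ denotes changing constants that depend only on $A$ and $b$ and, where stated, on $L$ and $\eta$. Let $\pi$ be the law of $X_0$. For measurable $\phi:\R\to[0,1]$ and finite $B\subset\Z$, write $\pi\phi=E\phi(X_0)$ and
\[
S_B(\phi)=\sum_{i\in B}\phi(X_i),\qquad\nu_B(\phi)=S_B(\phi)-|B|\pi\phi,\qquad v(\phi)=\sup_{n\ge1}\frac1nE\nu_n(\phi)^2,
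\]
where the index $n$ stands for $B=\{1,\dots,n\}$.

The functions
\[
\phi^{+\eps}(x)=\sup_y\big(\phi(y)-|x-y|/\eps\big),\qquad\phi^{-\eps}(x)=\inf_y\big(\phi(y)+|x-y|/\eps\big)
\]
are the least majorant and the greatest minorant of $\phi$ with Lipschitz constant $1/\eps$. They take values in $[0,1]$, so for $\eps\le1$ they are also $1/\eps$-Lipschitz with respect to $d$.

Let $L\ge1$. We call $\phi$ \emph{$L$-regular} if $\pi(\phi^{+\eps}-\phi^{-\eps})\le L\eps$ for all $\eps>0$; for $\eps\ge1$ this is automatic. Only points with $|x-y|\le\eps$ matter in the definition of $\phi^{\pm\eps}$, so the variation condition implies regularity. A finite class $\G$ is \emph{$L$-small} if, for every $\eps\in(0,1]$, it is covered by at most $L/\eps$ brackets $\{\phi:\phi^-\le\phi\le\phi^+\}$, where $\phi^\pm:\R\to[0,1]$ are $1/\eps$-Lipschitz and $\pi(\phi^+-\phi^-)\le L\eps$. A single function is $L$-regular exactly when it forms an $L$-small class.

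Lipschitz continuity will serve only to compare $X_i$ with its approximations. In case (1) of Theorem \ref{theo1} we take $X_i^{(l)}=X_i$, put $\phi^{\pm\eps}=\phi$, and drop the Lipschitz requirement. Every $\phi$ is then $1$-regular, and the proofs apply unchanged.

\begin{lem}\label{small}
If $\phi$ is $L$-regular, so are $\phi^{\pm\eps}$. If $\phi_1\le\dots\le\phi_N$ and $\psi_1\le\dots\le\psi_N$ are $L$-regular and $\psi_j\le\phi_j$, then $\{\phi_j-\psi_j:j\le N\}$ is $9L$-small. In particular, each of its members is $9L$-regular.
\end{lem}

\begin{proof}
The functions $\phi^{\pm\eps}$ are $1/\eps'$-Lipschitz for $\eps'\le\eps$, and lie between $\phi^{-\eps'}$ and $\phi^{+\eps'}$ for $\eps'>\eps$. This proves the first claim. For the second, sort the indices into at most $3/\eps$ groups by the value of $\lfloor\pi(\phi_j+\psi_j)/\eps\rfloor$. A group with extreme indices $i\le j$ is covered by the bracket with ends $\phi_i^{-2\eps}-\psi_j^{+2\eps}$ and $\phi_j^{+2\eps}-\psi_i^{-2\eps}$, truncated to $[0,1]$. Its mean width is at most $\eps+8L\eps$.
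\end{proof}

The next lemma is a form of known coupling results. For part (a) compare Rio \cite[Chapter 5]{rio2}. The random signs in part (b) are Bradley's device \cite{brad}, and his coupling was applied to $U$-statistics by Dehling and Wendler \cite{dehl}.

\begin{lem}\label{decouple}
Let $\xi_0$ be a random vector and let $\xi_1,\dots,\xi_R$ be real random variables. Suppose that the strong mixing coefficient between $(\xi_0,\dots,\xi_{j-1})$ and $\xi_j$ is at most $\alpha$ for each $j$. Let $\xi_j^*$ be copies of the $\xi_j$, independent of each other and of all the $\xi_i$. For bounded measurable $\Phi$ put
\[
\Delta=|E\Phi(\xi_0,\xi_1,\dots,\xi_R)-E\Phi(\xi_0,\xi_1^*,\dots,\xi_R^*)|.
\]
\begin{enumerate}
\item[(a)] If $|\xi_j|\le k$ for $j\ge1$ and $\Phi$ is $\Lambda$-Lipschitz in each of its last $R$ arguments, then $\Delta\le8R\Lambda k\alpha$.
\item[(b)] If $\eps\le1$ and $\Phi$ is $\Lambda$-Lipschitz in each of these arguments for the metric $\min\{1,|x-y|/\eps\}$, then
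\[
\Delta\le CR\Lambda\big(\alpha/\eps+\max_{j\ge1}P[|\xi_j|>2/\eps]\big).
\]
Moreover $\Delta\le R\Lambda\beta$ if the corresponding coefficients of absolute regularity are at most $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace $\xi_R,\dots,\xi_1$ by their copies, in this order. Replacing $\xi_j$ changes the expectation by $E\int\varphi\,d\mu$. Here $\mu$ is the conditional law of $\xi_j$ given $\xi_0,\dots,\xi_{j-1}$ minus its law, and $\varphi$ is a random function with the stated Lipschitz property. For a fixed function $\chi$ with $|\chi|\le1$, the covariance inequality for bounded variables gives $E|\int\chi\,d\mu|\le4\alpha$. Part (a) follows from $|\int\varphi\,d\mu|\le\Lambda\int_{-k}^k|\mu((s,\infty))|\,ds$.

In part (b), the oscillation of $\varphi$ is at most $\Lambda$. This gives the bound with $\beta$, and lets us assume $|\varphi|\le\Lambda$. For disjoint sets $I_1,\dots,I_N$, the Cauchy-Schwarz and Khintchine inequalities give
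\[
E\sum_i|\mu(I_i)|\le C\sqrt N\max_{\pm}E\Big|\sum_i\pm\mu(I_i)\Big|\le C\sqrt N\alpha.
\]
Cover $[-2/\eps,2/\eps]$ by $N\le5\eps^{-2}$ disjoint intervals $[c_i,c_i+\eps)$, and put $\Sigma(s)=\sum_i|\mu([c_i+s,c_i+\eps))|$. On each interval write $\varphi$ as $\varphi(c_i)$ plus the integral of its derivative. The intervals then contribute at most $\Lambda\Sigma(0)+\Lambda\eps^{-1}\int_0^\eps\Sigma(s)\,ds$, which has expectation at most $C\Lambda\alpha/\eps$. The rest of the line contributes at most $2\Lambda P[|\xi_j|>2/\eps]$ in expectation.
\end{proof}

We now prove a maximal inequality by induction on the time scale. For a class $\G$ put
\[
G(n,z)=P\Big[\max_{\phi\in\G}\max_{m\le n}|\nu_m(\phi)|>z\Big].
\]

\begin{lem}\label{step}
Let $\G$ be $L$-small, $1\le k\le n$, $0<z\le n$ and $s\ge1$. Suppose that every $\phi\in\G$ satisfies
\begin{equation}\label{either}
n\,\pi\phi\le z\qquad\text{or}\qquad sn\,v(\phi)\le z^2.
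\end{equation}
Then, with $C$ depending also on $L$,
\[
G(n,30Lz)\le\frac{2n}kG\Big(k,\frac zs\Big)+4\min\Big\{|\G|,\frac{Ln}z\Big\}e^{-s}+C\frac{n^2}{k^bz^2}.
\]
\end{lem}

\begin{proof}
Put $\eps=z/n$, $y=z/s$ and $l=\lfloor k/3\rfloor$. Since $a_l\le Ck^{-b}$, we may assume $n^2a_l\le z^2$. Split $\{1,\dots,n\}$ into consecutive blocks $B_1,\dots,B_R$ of length $k$ and a shorter final block. Let $D=\sum_{i=1}^nd(X_i,X_i^{(l)})$, so that $ED\le\eps z$. Outside an event of probability at most $(2n/k)G(k,y)+n^2a_l/z^2$, we have $D\le\eps z$, and $|\nu_B(\phi)|\le y$ for all $\phi\in\G$ and all initial segments $B$ of all blocks.

Cover $\G$ by at most $\min\{|\G|,L/\eps\}$ brackets as in the definition of smallness, each of which meets $\G$. For a bracket with upper end $\phi^+$ put
\[
W_j=\sum_{i\in B_j}\big(\phi^+(X_i^{(l)})-E\phi^+(X_i^{(l)})\big).
\]
Then $\sum_j|W_j-\nu_{B_j}(\phi^+)|\le(D+ED)/\eps$. Let $\phi\in\G$ lie in this bracket. Outside the exceptional event, $\nu_{B_j}(\phi)\le\min\{\nu_{B_j}(\phi^+),y\}+kL\eps$, and hence
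\begin{equation}\label{blocks}
\max_{m\le n}\nu_m(\phi)\le\max_{0\le r\le R}\sum_{j\le r}\min\{W_j,y\}+(L+3)z.
\end{equation}

The function $\Psi(w)=\min\{w^2,|w|\}$ is $2$-Lipschitz and satisfies $e^{\min\{w,1\}}\le1+w+\Psi(w)$. Either alternative in (\ref{either}) gives $\sum_jE\Psi(\nu_{B_j}(\phi)/y)\le2s$. Also $\sum_jE|W_j-\nu_{B_j}(\phi)|\le(2+2L)z$. Therefore
\[
Ee^{\min\{W_j,y\}/y}\le e^{E\Psi(W_j/y)},\qquad\sum_jE\Psi(W_j/y)\le(6+4L)s.
\]
Let $M$ be the maximum in (\ref{blocks}) with the sum restricted to odd $j$, and let $M^*$ be the same expression in independent copies of the $W_j$. The maximal inequality for nonnegative supermartingales gives $P[M^*>(7+4L)z]\le e^{-s}$. The $W_j$ with odd $j$ are bounded by $k$ and depend on stretches of $(Z_i)$ at distance at least $k/3$ from each other. Lemma \ref{decouple}(a) with $\Phi=\min\{1,(M/z-7-4L)_+\}$ and $\Lambda=1/z$ yields
\[
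P[M>(8+4L)z]\le e^{-s}+Cnk^{-b}/z.
\]
The same holds for even $j$, and for the lower deviations, where $-\phi^-$ replaces $\phi^+$. Sum these bounds over the brackets and note that $2(8+4L)+L+3\le30L$.
\end{proof}

For one function of a strongly mixing sequence, the next result is of the type of the Fuk-Nagaev inequality in \cite[Chapter 6]{rio2}. What matters here is that its last term is not multiplied by $|\G|$, and that its exponent is not reduced when a discontinuous $\phi$ is applied to a functional.

\begin{prop}\label{maximal}
Let $\G$ be $L$-small, $\eta,x>0$ and $1\le s\le\log^2n$. If (\ref{either}) holds with $z=x$ for every $\phi\in\G$, then
\[
G(n,30Lx)\le4|\G|e^{-s}+Cn^{1+\eta}x^{-1-b},
\]
where $C$ depends also on $L$ and $\eta$.
\end{prop}

\begin{proof}
We may assume that $n^{1/(1+b)}\le x\le n$, and then that $n$ is large. Fix an integer $J>b/\eta$ and put $k_j=\lceil n^{1-j/J}\rceil$ for $0\le j\le J$. Let $s_0=s$, $s_j=\log^2n$ for $j\ge1$, $z_0=x$ and $z_{j+1}=z_j/(30Ls_j)$. Then $z_j\ge x(30L\log^2n)^{-J}$, while $k_j\le2n^{1-1/J}$ for $j\ge1$. So for large $n$, (\ref{either}) holds with $(k_j,z_j,s_j)$ in place of $(n,z,s)$.

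Let $j_*$ be the first index with $z_j>k_j$; it exists because $z_J>1=k_J$. Then $G(k_{j_*},30Lz_{j_*})=0$. Apply Lemma \ref{step} with length $k_j$ and block length $k_{j+1}$ for each $j<j_*$. This gives
\[
G(n,30Lx)\le4|\G|e^{-s}+Cn^2e^{-\log^2n}+C\sum_{j<j_*}\frac n{k_j}\cdot\frac{k_j^2}{k_{j+1}^bz_j^2}.
\]
As $k_{j+1}\ge k_jn^{-1/J}/2$, $k_j\ge z_j$ and $b>1$, each summand is at most $Cn^{1+b/J}z_j^{-1-b}\le Cn^{1+\eta}x^{-1-b}$. The middle term obeys the same bound because $x\le n$.
\end{proof}

Take $s=\log^2k$ and a single $L$-regular $\phi$. For every interval $B$ of length at most $k$ and every positive $x\ge k\,\pi\phi$, we obtain
\begin{equation}\label{tail}
P[S_B(\phi)>31Lx]\le Ck^{1+\eta}x^{-1-b}.
\end{equation}
No information on variances was needed for (\ref{tail}), so we can use it to estimate them.

We need a decomposition of double sums. For $k$ a power of two, call the sets $\{(j-1)k+1,\dots,jk\}$, $j\ge1$, \emph{$k$-blocks}. A \emph{$k$-pair} consists of two $k$-blocks $B,B'$, with $B$ to the left of $B'$, that are not adjacent but lie in adjacent $2k$-blocks. Each block belongs to at most three $k$-pairs. Given a real $k_0\ge1$, the sets $B\times B'$ coming from $k$-pairs with $k\ge k_0$ are disjoint, and they contain every $(i,j)$ with $j-i\ge4k_0$. To see this, take the largest $k$ for which the $k$-blocks of $i$ and $j$ are neither equal nor adjacent. Thus
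\begin{equation}\label{dyadic}
\sum_{1\le i<j\le m}c_{ij}=\sum\nolimits'c_{ij}+\sum_{k_0\le k\le m}\ \sum_{k\text{-pairs}}\ \sum_{i\in B}\ \sum_{j\in B',\,j\le m}c_{ij},
\end{equation}
where $\sum'$ has at most $4k_0m$ terms, and at most $3m/k$ pairs contribute for each $k$.

\begin{prop}\label{variance}
If $\phi$ is $L$-regular, then $v(\phi)\le CL^{1/b}(\pi\phi)^\theta$, where $C$ depends only on $A$ and $b$.
\end{prop}

\begin{proof}
First let $L=1$. We may assume $\delta=\pi\phi>0$. Put $k_0=\delta^{-1/b}$, so that $\delta^\theta=k_0\delta=k_0^{1-b}$. Fix $n$ and let $V=\max_{m\le n}m^{-1}E\nu_m(\phi)^2$. Let $c_k$ be the supremum of $\cov(S,S')_+$, where $S=S_B(\phi)$, $S'=S_{B'}(\phi)$, and $B,B'$ are intervals of length at most $k$ at distance greater than $k$. Since $\cov(\phi(X_i),\phi(X_j))\le\delta$, (\ref{dyadic}) gives
\begin{equation}\label{Vsum}
V\le C\delta^\theta+C\sum_{k_0\le k\le n}\frac{c_k}k,
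\end{equation}
where $k$ runs through the powers of two. We show that the sum is at most $C\delta^\theta+C\sqrt{V\delta^\theta}$. This implies $V\le C\delta^\theta$ for every $n$.

Let $\kappa=(b+3)/2$, so that $2<\kappa<b+1$. Choose $\eta\in(0,1)$, depending only on $b$, with
\begin{equation}\label{eta}
\kappa-b\le1-\eta,\qquad\kappa(1+2\eta)-2b(1-\eta)\le1-b,\qquad\kappa\Big(\frac{b-1}2-\eta\Big)\ge b-1.
\end{equation}
Put $l=\lfloor k/3\rfloor$, and let $\F_B$ be generated by the $Z_i$ with $i$ at distance at most $l$ from $B$. Both $a_l$ and the mixing coefficient between $\F_B$ and $\F_{B'}$ are at most $Ck^{-b}$. Primes denote the quantities belonging to $B'$.

\emph{The scales $k_0\le k\le k_0^\kappa$.} Let $x_0=k_0^{1-\eta}$. By (\ref{eta}), $k\delta\le x_0$. Put
\[
\xi=\Big(k\sum_{i\in B}d(X_i,X_i^{(l)})\Big)^{1/2},\qquad T_x=\sum_{i\in B}\phi^{+x/k}(X_i^{(l)}),\qquad H=\sum_xx\ind_{\{T_x>63x\}},
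\]
where $x$ runs through the numbers $2^jx_0\le k$, $j\ge0$. We have $E\xi^2\le Ck^{2-b}$ and
\begin{equation}\label{Tx}
|T_x-S_B(\phi^{+x/k})|\le\xi^2/x.
\end{equation}
The function $\phi^{+x/k}$ is $1$-regular with mean at most $2x/k$. So (\ref{tail}), applied with $2x$, and (\ref{Tx}) give
\[
P[T_x>63x]\le Ck^{1+\eta}x^{-1-b}+Ck^{2-b}x^{-2}\le Ck^{1+\eta}x^{-1-b}.
\]
Hence $EH\le Ck^{1+\eta}x_0^{-b}$. As $H\le2k$ is $\F_B$-measurable,
\[
EHH'\le Ck^{2+2\eta}x_0^{-2b}+Ck^{2-b}.
\]
If $S>128\max\{x_0,\xi\}$, choose $x=2^jx_0$ with $64x<S\le128x$. Then $x>\xi$, so $T_x>63x$ by (\ref{Tx}), and therefore $S\le128H$. It follows that always
\[
SS'\le128\big((x_0+\xi)S'+(x_0+\xi')S\big)+128^2HH'.
\]
Now use $\cov(S,S')\le ESS'$ and $\|S\|_2\le\sqrt{kV}+k\delta\le\sqrt{kV}+\sqrt{x_0k\delta}$. We obtain
\[
\frac{c_k}k\le C\Big(x_0\delta+k^{1-b}+\sqrt{Vk^{1-b}}+k^{1+2\eta}x_0^{-2b}\Big).
\]
There are at most $C\log(2k_0)$ such scales, and $x_0\log(2k_0)\le Ck_0$. With the second inequality in (\ref{eta}), their total contribution to (\ref{Vsum}) is at most $C\delta^\theta+C\sqrt{V\delta^\theta}$.

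\emph{The scales $k>k_0^\kappa$.} Let $\tilde S=E[S|\F_B]$ and $e=S-\tilde S$. Then
\begin{align*}
\cov(S,S')&=\cov(\tilde S,\tilde S')+\cov(e,S')+\cov(\tilde S,e')\\
&\le Ck^{2-b}+\sqrt{kV}\big(\|e\|_2+\|e'\|_2\big).
\end{align*}
Let $(X_i^*)_{i\in B}$ be a conditionally independent copy of $(X_i)_{i\in B}$ given $\F_B$. Put $W=|S-\sum_{i\in B}\phi(X_i^*)|$ and $D=\sum_{i\in B}d(X_i,X_i^*)$. Then $Ee^2\le EW^2$ and $ED\le2ka_l$. For every $\eps\le1$,
\[
W\le S_B(\phi^{+\eps}-\phi^{-\eps})+D/\eps.
\]
The choice $\eps=k^{-b/2}$ gives $EW\le Ck^{1-b/2}$. For $x\le k$, the choice $\eps=x/k$, Lemma \ref{small} and (\ref{tail}) give
\[
P[W>280x]\le Ck^{1+\eta}x^{-1-b}+Ck^{2-b}x^{-2}\le Ck^{1+\eta}x^{-1-b}.
\]
Since $W\le k$, we conclude that
\[
EW^2\le C\sqrt k\,EW+Ck^{1+\eta}\int_{\sqrt k}^\infty x^{-b}\,dx\le Ck^{1+\eta-(b-1)/2}.
\]
Thus $c_k/k\le Ck^{1-b}+C(Vk^{\eta-(b-1)/2})^{1/2}$. By the third inequality in (\ref{eta}), these scales also contribute at most $C\delta^\theta+C\sqrt{V\delta^\theta}$. This settles the case $L=1$.

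\emph{General $L$.} Let $q=\lceil L^{1/b}\rceil$. The sequence $(LX_{iq})_i$ satisfies $(D_b)$ with constant $2A$ with respect to the process $(Z_{iq},\dots,Z_{iq+q-1})_i$, because $La_{lq}\le Al^{-b}$. For this sequence, $x\mapsto\phi(x/L)$ is $1$-regular. Split $\nu_n(\phi)$ into residue classes modulo $q$. The Cauchy-Schwarz inequality and the case $L=1$ give $E\nu_n(\phi)^2\le Cqn\delta^\theta$.
\end{proof}

\begin{prop}\label{limit}
If $\phi$ is $L$-regular, then $\sigma^2=\lim_nn^{-1}E\nu_n(\phi)^2$ exists, $n^{-1/2}\nu_n(\phi)$ converges in distribution to $N(0,\sigma^2)$, and $\limsup_n\pm\nu_n(\phi)/(n\delta_n)=\sqrt{2\sigma^2}$ a.s.
\end{prop}

\begin{proof}
Apply Proposition \ref{maximal} along the powers of two, with $s=2\log\log n$ and $x^2=sn\bar v$ for any $\bar v>v(\phi)$. The Borel-Cantelli lemma gives
\begin{equation}\label{blil}
\limsup_{n\to\infty}|\nu_n(\phi)|/(n\delta_n)\le60L\sqrt{v(\phi)}\quad\text{a.s.}
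\end{equation}
For $\eps\le1$ and $m\ge1$, put $X_i'=\phi^{+\eps}(X_i)-\phi^{+\eps}(X_i^{(m)})$ and write
\[
\phi(X_i)=\phi^{+\eps}(X_i^{(m)})+X_i'-(\phi^{+\eps}-\phi)(X_i).
\]
The first term is a bounded stationary sequence with summable strong mixing coefficients. For such sequences all three assertions hold, by Ibragimov \cite{ibra} and Rio \cite{rio1}. It therefore suffices to make the normalized variances and the upper limits in (\ref{blil}) arbitrarily small for the other two terms.

For the last term, both tend to zero with $\eps$, by Lemma \ref{small}, Proposition \ref{variance} and (\ref{blil}). Now fix $\eps$. Approximate $X_i'$ by $0$ if $l<m$, and by $\phi^{+\eps}(X_i^{(l)})-\phi^{+\eps}(X_i^{(m)})$ if $l\ge m$. This shows that $(X_i')$ satisfies $(D_b)$ with constant $2A/\eps$ for every $m$. The positive and negative parts of $X_i'$ are $1$-regular functions of $X_i'$ with mean at most $a_m/\eps$. So the same results apply to them, and we let $m\to\infty$.
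\end{proof}

\subsection{$U$-Quantiles}

From now on, constants may also depend on $K$, $\eta$, the function $g$ or $h$, and the law of the process.

\begin{prop}\label{degen}
Let the assumptions of Theorem \ref{theo3} hold, and let $K,\eta>0$. For each $n$ let $T_n$ be a finite subset of $[t_p-K\delta_n,t_p+K\delta_n]$. Then, as $n\to\infty$ through the powers of two,
\[
\max_{m\le n}\max_{t\in T_n}|Q_m(t)|=O\big(n^{2-\frac b{b+1}+\eta}\big)\quad\text{a.s.}
\]
\end{prop}

\begin{proof}
We may assume that $0\le h\le1$, that $\eta$ is small and that $n$ is large. Put $z=n^{1/(1+b)+\eta/2}$ and decompose $Q_m(t)$ by (\ref{dyadic}) with $k_0=z$. The sum $\sum'$ is bounded by $8nz$ in absolute value. Fix a power of two $k\in[z,n]$, and put
\[
\eps=z/k,\qquad q=\lceil\eps^{-2/b}\rceil.
\]
From $k\le z^{1+b}$ we get $q\le2z^2$ and $q\le k$.

\emph{Step 1: smoothing.} Define $h_t^{\pm\eps}$ on $\R^2$ as before, with the Euclidean distance. These functions are symmetric and nondecreasing in $t$. For $t\in T_n$ and all $\eps'>0$, the function
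\[
w_{t,\eps'}(y)=E\big(h_t^{+\eps'}-h_t^{-\eps'}\big)(X,y)
\]
has mean at most $L\eps'$, by the variation condition.

Sort the points of $T_n$ by the value of $\lfloor U(t)/\eps\rfloor$ into $N\le C(1+\delta_n/\eps)$ consecutive groups. Let $s_r\le t_r$ be the extreme points of group $r$, and put
\[
H_r^-=h_{s_r}^{-\eps},\qquad H_r^+=h_{t_r}^{+\eps},\qquad\omega_r(y)=E(H_r^+-H_r^-)(X,y).
\]
For $t$ in group $r$ we have $H_r^-\le h_t\le H_r^+$, and therefore
\begin{equation}\label{sandwich}
\widehat H_r^-(x,y)-\omega_r(x)-\omega_r(y)\le\widehat h_t(x,y)\le\widehat H_r^+(x,y)+\omega_r(x)+\omega_r(y).
\end{equation}
Summed over all $k$-pairs, the terms with $\omega_r$ give at most $3kS_n(\omega_r)$.

The functions $y\mapsto EH_r^\pm(X,y)$ are nondecreasing in $r$, and they are $L$-regular by the first argument in the proof of Lemma \ref{small}. Hence $\{\omega_r\}$ is $9L$-small. Also $\pi\omega_r\le3L\eps$. Apply Proposition \ref{maximal} with $x=3Ln\eps\ge z$, $s=\log^2n$, and $\eta/2$ in place of $\eta$. Outside an event of probability at most $Cn^{-\eta/2}$,
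\begin{equation}\label{omega}
\max_r3kS_n(\omega_r)\le Ckn\eps=Cnz.
\end{equation}

\emph{Step 2: decoupling.} Fix a sign, write $H_r$ for $H_r^\pm$, and fix a $k$-pair $(B,B')$. Split $B'$ into its $q$ residue classes $\Gamma$ modulo $q$. Each has at most $2k/q$ elements. Put
\[
M_\Gamma=\max_r\max_m\Big|\sum_{i\in B}\ \sum_{j\in\Gamma,\,j\le m}\widehat H_r(X_i,X_j)\Big|.
\]
For the metric $\min\{1,|x-y|/\eps\}\le d(x,y)/\eps$, this is $2k$-Lipschitz in each $X_j$ and $2|\Gamma|$-Lipschitz in each $X_i$. Let $M_\Gamma^*$ be the same expression with the $X_j$, $j\in\Gamma$, replaced by independent copies $Y_j$ of $X_0$ that are independent of the data.

To compare the two, let $l=\lfloor q/3\rfloor$. First replace all variables by their approximations $X_i^{(l)}$. Then apply Lemma \ref{decouple}(b) with $\xi_0=(X_i^{(l)})_{i\in B}$ and with the $X_j^{(l)}$, $j\in\Gamma$, as the other variables. Finally undo the approximations. The first and last operations change the expectation by at most $Ck|\Gamma|a_l/\eps$. The relevant stretches of $(Z_i)$ are at distance at least $q/3$ from each other. In case (1) of Theorem \ref{theo3} we have $P[|X_0^{(l)}|>2/\eps]\le\eps E|X_0|+a_l$, and in case (2) we use the bound with $\beta$. In both cases
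\begin{equation}\label{dec}
EM_\Gamma\le EM_\Gamma^*+Ck|\Gamma|(\eps+q^{-b}/\eps)\le EM_\Gamma^*+C|\Gamma|z.
\end{equation}

\emph{Step 3: the decoupled sum.} We have
\[
\sum_{i\in B}\widehat H_r(X_i,y)=\nu_B(H_r(\cdot,y))-\int\nu_B(H_r(\cdot,y'))\,\pi(dy').
\]
Given the data, the values of this function at the $Y_j$ are independent and centred. Write $H_r=H_1+(H_r-H_1)$ and bound the maximum over $r$ by the sum of squares. Doob's inequality gives
\begin{equation}\label{doob}
E(M_\Gamma^*)^2\le8|\Gamma|k\Big(Ev\big(H_1(\cdot,Y)\big)+\sum_{r=1}^NEv\big((H_r-H_1)(\cdot,Y)\big)\Big).
\end{equation}

Let $t$ be the point with $H_r=h_t^{\pm\eps}$. The section $H_r(\cdot,y)$ is $1/\eps$-Lipschitz, and it lies between the sections of $h_t^{-\eps'}$ and $h_t^{+\eps'}$ for all $\eps'\ge\eps$. It is therefore $L_r(y)$-regular with
\[
L_r(y)=1+2\sum_{i\ge0:\ 2^i\eps\le2}\frac{w_{t,2^i\eps}(y)}{2^i\eps},\qquad EL_r(Y)\le C\log n.
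\]
By Proposition \ref{variance}, the first expectation on the right of (\ref{doob}) is at most $C\log n$. Lemma \ref{small}, Proposition \ref{variance} and H\"older's inequality give
\begin{align*}
Ev\big((H_r-H_1)(\cdot,Y)\big)&\le C\big(EL_r(Y)+EL_1(Y)\big)^{1/b}\big(E(H_r-H_1)(X,Y)\big)^\theta\\
&\le C(\delta_n+\eps)^\theta\log n.
\end{align*}
Since $b>1$, we have $(1+\theta)/2>b/(b+1)$. Thus $\delta_n^{1+\theta}\le Cn^{-b/(b+1)}\le C\eps$, and
\[
N(\delta_n+\eps)^\theta\le C(\delta_n+\eps)^{1+\theta}/\eps\le C.
\]
Hence $E(M_\Gamma^*)^2\le Ck^2q^{-1}\log n$. With (\ref{dec}) and $q\le2z^2$ we get
\[
\sum_\Gamma EM_\Gamma\le Ck\sqrt{q\log n}+Ckz\le Ckz\log n.
\]

\emph{Step 4: summation.} Sum the $M_\Gamma$ over all classes, both signs, the at most $3n/k$ pairs and the $O(\log n)$ values of $k$. The total has expectation at most $Cnz\log^2n$, so it exceeds $nz\log^4n$ with probability at most $C\log^{-2}n$. Together with (\ref{sandwich}) and (\ref{omega}), this shows
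\[
P\Big[\max_{m\le n}\max_{t\in T_n}|Q_m(t)|>Cnz\log^4n\Big]\le C\log^{-2}n.
\]
These probabilities are summable along the powers of two.
\end{proof}

\section{Proof of Main results}

We prove Theorem \ref{theo5} together with Theorems \ref{theo1} and \ref{theo3}. Put $r_n=\delta_n^{1+\gamma/2}$. In all cases $\gamma<2(b-1)/(b+1)$, which is equivalent to
\begin{equation}\label{room}
\frac12+\frac\gamma4<\frac b{b+1}.
\end{equation}
For $\gamma=1-1/b$, this is the inequality $(b-1)^2>0$.

\subsection{Sample Quantiles}

\begin{proof}[Proof of Theorem \ref{theo1} and of the first part of Theorem \ref{theo5}]
We may assume $0\le g\le1$. Let $n$ be a large power of two and $I=[t_p-2K\delta_n,t_p+2K\delta_n]$. Choose $J$ with $r_n\le2^{-J}\delta_n<2r_n$. By (\ref{smoothF}),
\begin{equation}\label{incr}
|F(t)-F(s)|\le C(|t-s|+r_n)\qquad(s,t\in I).
\end{equation}
For $0\le j\le J$, cut $I$ into $2^j$ equal intervals $[s,t]$, and let $\G_j$ consist of the corresponding functions $g(\cdot,t)-g(\cdot,s)$. By Lemma \ref{small}, $\G_j$ is $9L$-small. Its members satisfy $v(\phi)\le C(2^{-j}\delta_n)^\gamma$, by (\ref{incr}) and Proposition \ref{variance}, or by (\ref{varcond}). Put
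\[
s_j=2(j+\log\log n),\qquad x_j=C_1nr_n(j+1)^{-2}.
\]
Since $(nr_n)^2=n\delta_n^\gamma\log\log n$, we have $s_jn\,v(\phi)\le x_j^2$ for all $\phi\in\G_j$ if the constant $C_1$ is large. By Proposition \ref{maximal}, the probability that $|\nu_m(\phi)|>270Lx_j$ for some $j\le J$, $\phi\in\G_j$ and $m\le n$ is at most
\[
\sum_{j=0}^J\Big(4\cdot2^je^{-2j}\log^{-2}n+Cn^{1+\eta}x_j^{-1-b}\Big).
\]
By (\ref{room}) and $J=O(\log n)$, this is $O(\log^{-2}n)$ for small $\eta$. Hence it is summable along the powers of two.

Let $T_n$ be the set of end points of the finest partition; it contains $t_p$. The increment of $g$ from the left end of $I$ to a point of $T_n$ is a sum of at most one function from each $\G_j$, and $\sum_jx_j\le Cnr_n$. So almost surely
\begin{equation}\label{grid}
\max_{n/2<m\le n}\ \max_{t\in T_n}|F_m(t)-F(t)-F_m(t_p)+F(t_p)|=O(r_n).
\end{equation}
The functions $F_m$ and $F$ are monotone, and by (\ref{incr}) $F$ increases by $O(r_n)$ between neighbouring points of $T_n$. Therefore (\ref{grid}) extends to all $t\in I$. For $n/2<m\le n$ we have $\delta_n\le\delta_m\le2\delta_n$, and (\ref{oscF}) follows.

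By Proposition \ref{limit}, the point $t_n^*=t_p+(p-F_n(t_p))/f(t_p)$ is a.s. at distance $O(\delta_n)$ from $t_p$. By (\ref{smoothF}) and (\ref{oscF}), almost surely
\[
F_n(t)=p+f(t_p)(t-t_n^*)+O(r_n)\qquad\text{uniformly for }|t-t_n^*|\le\delta_n.
\]
Thus there is an a.s. finite $M$ with $F_n(t_n^*-Mr_n)<p<F_n(t_n^*+Mr_n)$ for all large $n$. This gives $|R_n|=|F_n^{-1}(p)-t_n^*|\le Mr_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
We use a chain of the kind introduced by Doukhan, Massart and Rio \cite{douk}, with its long holding times placed at the median. Let $\pi$ be uniform on $[-1,1]$, and put
\[
w(x)=\min\{1,|2x|^{1/b}\},\qquad\lambda(dx)=w(x)\pi(dx)/\pi w.
\]
Let $Z_i=(V_i,\zeta_i)$ be independent, where $V_i$ is uniform on $[0,1]$ and independent of $\zeta_i$, which has law $\lambda$. The chain jumps to $X_i=\zeta_i$ if $V_i\le w(X_{i-1})$, and otherwise $X_i=X_{i-1}$. The law $\pi$ is invariant, and we take the stationary version.

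\emph{Dependence.} Let $(X_i')_{i\ge0}$ be driven by the same $Z_1,Z_2,\dots$ from an independent starting point with law $\pi$. Put $w_0=\min\{w(X_0),w(X_0')\}$, $w_i=w(\zeta_i)$ for $i\ge1$, and $m_i=\min\{w_0,\dots,w_i\}$. If $V_{i+1}\le m_i$, both chains jump and agree from then on. So
\[
P[X_l\ne X_l']\le u_l:=E\prod_{i=0}^{l-1}(1-m_i).
\]
Splitting according to the position of the minimum of $w_0,\dots,w_{l-1}$ gives
\[
u_l\le2\pi\big((1-w)^l\big)+\sum_{j=1}^{l-1}\kappa_ju_{l-j},\qquad\kappa_j=\int(1-w)^j\,d\lambda.
\]
Here $\sum_{j\ge l}\kappa_j=\pi((1-w)^l)/\pi w=O(l^{-b})$. Moreover $\kappa=\sum_{j\ge1}\kappa_j<1$, because $\pi w>1/2$. Choose $c\in(0,1)$ with $\kappa(1-c)^{-b}<1$ and split the sum at $j=cl$. Then $u^*=\max_{l\le n}l^bu_l$ satisfies $u^*\le C+\kappa(1-c)^{-b}u^*$ for every $n$, so $u_l=O(l^{-b})$.

The chain $(X_i')$ is independent of $(X_i)_{i\le0}$, so $(X_i)$ has $\beta(l)\le u_l$. Fixing a suitable value of $X_0'$ also gives a function of $Z_1,\dots,Z_l$ that equals $X_l$ with probability at least $1-u_l$. Hence $a_l\le u_l$.

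\emph{A bound for random signs.} Let $\Sigma$ be a linear combination of independent symmetric signs, in which at least $\ell k$ coefficients have modulus at least $m$. Here $\ell$ and $k$ are positive integers. Then for every real $a$,
\begin{equation}\label{signs}
P\big[|a+\Sigma|\ge\tfrac12\ell m\sqrt k\big]\ge11^{-\ell}.
\end{equation}
Indeed, split the terms into $\ell$ groups with at least $k$ such coefficients each. By symmetry and the Paley-Zygmund inequality, the sum of a group has a prescribed sign and modulus at least $\frac12m\sqrt k$ with probability at least $3/32>1/11$.

\emph{Runs.} Call the stretch from one jump up to the time before the next a run. The runs that start after time $0$ are independent and identically distributed. The value of a run has law $\lambda$. Given the value $x$, its length is geometric with parameter $w(x)$, so the mean length is $1/\pi w$. Let $\mathcal H$ be generated by the jump times and all $|X_i|$. Given $\mathcal H$, the signs of the runs are independent and symmetric.

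For small $\tau>0$, call an observation or a run \emph{inner} if its value lies in $[-\tau,\tau]$, and \emph{outer} otherwise. An inner run is \emph{long} if its length is at least $\tau^{-1/b}$. A run is inner and long with probability at least $c\tau^{1+1/b}$. Let $N$ be the number of inner observations among $X_1,\dots,X_n$. Let $\Sigma_{\rm in}$ and $\Sigma_{\rm out}$ be the sums of the signs of the inner and the outer ones. Since $t_p=0$ and $f(0)=1/2$,
\[
nR_n=nF_n^{-1}(1/2)-\Sigma_{\rm out}-\Sigma_{\rm in}.
\]
If $|\Sigma_{\rm out}|>N$, more than half of the sample lies on one side of $[-\tau,\tau]$. In that case the sample median does not depend on the signs of the inner runs.

By the strong law, for all large $n$ the runs with numbers between $0.6n\,\pi w$ and $0.9n\,\pi w$ lie within $(n/2,n]$. The numbers of outer runs and of long inner runs among them are binomial.

\emph{The case $b>1$.} Let $n=2^j$ and $\tau=c_0\delta_n$. Then $n\tau^{1+1/b}$ grows at least like a positive power of $n$. By Chebyshev's inequality and the Borel-Cantelli lemma, a.s. for large $j$ the interval $(n/2,n]$ contains at least $0.2n\,\pi w$ outer runs and at least $cn\tau^{1+1/b}$ long inner runs. By (\ref{oscF}), also $N\le2n\tau$ for large $j$. These events belong to $\mathcal H$.

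Let $\mathcal H_j=\mathcal H\vee\sigma(X_i:i\le2^j)$ and $\ell=\lfloor(\log j)/5\rfloor$, which is of order $\log\log n$. Condition on $\mathcal H_{j-1}$. By (\ref{signs}) with $m=1$, we have $|\Sigma_{\rm out}|\ge c_1n\delta_n$ with probability at least $11^{-\ell}$, where $c_1>0$ does not depend on $c_0$. Take $c_0<c_1/2$, so that this event implies $|\Sigma_{\rm out}|>N$. Now condition on the outer signs as well, and apply (\ref{signs}) to the inner signs with $m=\tau^{-1/b}$. On the event just described, with probability at least $11^{-\ell}$,
\[
n|R_n|\ge c\,\tau^{-1/b}\sqrt{\ell n\tau^{1+1/b}}\ge c_2n\delta_n^{\frac32-\frac1{2b}}.
\]
Hence the event $\{|R_n|\ge c_2\delta_n^{3/2-1/(2b)}\}\in\mathcal H_j$ has conditional probability at least $11^{-2\ell}\ge1/j$ given $\mathcal H_{j-1}$, a.s. for large $j$. By L\'evy's conditional Borel-Cantelli lemma, it occurs for infinitely many $j$ a.s.

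\emph{The case $b=1$.} Let $\tau=n^{-1/2}$. Then $EN=\sqrt n$, and the binomial number of long inner runs has mean bounded away from zero. So there is a constant $C_1$ for which the following event has probability bounded away from zero for large $n$: $N\le C_1\sqrt n$, and $(n/2,n]$ contains $0.2n\,\pi w$ outer runs and a long inner run. On this event, apply (\ref{signs}) to $\Sigma_{\rm out}$ with a fixed $\ell$ so large that it yields $|\Sigma_{\rm out}|>C_1\sqrt n$. Then apply it to $\Sigma_{\rm in}$ with $\ell=k=1$ and $m=\sqrt n$. We obtain $\liminf_nP[\sqrt n|R_n|\ge1/2]>0$.
\end{proof}

\subsection{$U$-Quantiles}

\begin{proof}[Proof of Theorem \ref{theo3} and of the second part of Theorem \ref{theo5}]
The function $g(x,t)=Eh(x,Y,t)$ inherits the uniform variation condition from $h$, and $F=U$. So (\ref{grid}) holds, with the sets $T_n$ defined there. By Proposition \ref{degen} and (\ref{room}),
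\[
\max_{m\le n}\max_{t\in T_n}|Q_m(t)|=o(n^2r_n)\quad\text{a.s.}
\]
along the powers of two. By (\ref{hoeff}), the bound (\ref{grid}) therefore holds with $U_m$ and $U$ in place of $F_m$ and $F$. These functions are monotone too, so it extends to all $t\in I$ as before, which proves (\ref{oscU}).

Since $t_p\in T_n$, (\ref{hoeff}) and Proposition \ref{limit} also give $U_n(t_p)-p=O(\delta_n)$ a.s. The last paragraph of the proof of Theorem \ref{theo1} now applies to $U_n$ and gives (\ref{remU}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo4}]
Let $n_k=2^{k^3}$. For $k\ge1$ let $(W_i^k)_{i\in\Z}$ be a sequence in $\R^{m_k}$, with $m_k$ chosen below. All coordinate sequences, for all $k$, are independent, centred, stationary and Gaussian. Those of $W^k$ have covariance
\[
\ind_{\{j=0\}}+e^{-n_k}n_k^{-1}(1-|j|/n_k)_+
\]
at lag $j$. The second term is nonnegative definite, has sum $e^{-n_k}$ over $j$, and vanishes for $|j|\ge n_k$. So a linear combination of the variables with times $i\le0$ and one of the variables with times $i\ge l$ have correlation at most $e^{-l}$. For Gaussian families the largest such correlation bounds the strong mixing coefficient (Kolmogorov and Rozanov \cite{kolm}).

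Let $K_i$ be independent of each other and of these sequences, with $P[K_i=k]=2^{-k}$. Let $X_i$ be an integer that encodes, injectively, the level $K_i$ and the vector of signs of $W_i^{K_i}$. Conditioning on $(K_i)$ shows that $(X_i)$ has $\alpha(l)\le e^{-l}$.

If the integers nearest to $x$ and $y$ are codes of the same level, let $s(x,y)\in\{-1,0,1\}$ be the sign of the inner product of their sign vectors. Otherwise let $s(x,y)=0$. Put
\[
h(x,y,t)=\min\{1,t_+\}\big(1+s(x,y)/2\big).
\]
This kernel is constant on balls of radius less than $1/2$ around $(X,Y)$, so the uniform variation condition holds. By symmetry $Es(X,Y)=0$, so $U(t)=t$ on $[0,1]$. If $\bar s_n$ is the average of $s(X_i,X_j)$ over $i<j\le n$, then $U_n^{-1}(1/2)=1/(2+\bar s_n)$ and
\[
R_n'=\frac{\bar s_n^2}{4(2+\bar s_n)}\ge\frac{\bar s_n^2}{12}.
\]

The correlations of $W^k$ at lags less than $n_k$ are positive. By the law of large numbers we can choose $m_k$ so large that, with probability at least $1-1/k$, the sign vectors of $W_1^k,\dots,W_{n_k}^k$ have pairwise positive inner products. Take $n=n_k$. The pairs of level $k$ contribute $(1+o_P(1))4^{-k}$ to $\bar s_n$. The proportion of pairs with a common level greater than $k$ is $(1/3+o_P(1))4^{-k}$. The levels below $k$ give a $U$-statistic of an $n_{k-1}$-dependent sequence with a bounded centred kernel, whose second moment is $O(n_{k-1}/n_k)=o(16^{-k})$. Hence $P[R_{n_k}'\ge16^{-k}/48]\to1$, while $n_k^c16^{-k}\to\infty$ for every $c>0$.
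\end{proof}

\end{document}
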